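\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\n}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}
\title[The Noise Semigroup in the Hypercube]{A Doubly Logarithmic Weak-Type Inequality for the Noise Semigroup in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We prove that the maximal function of the noise semigroup on the hypercube $\{0,1\}^N$ has weak-type $(1,1)$ norm $O((\log\log N)^4)$. Krause asked whether this norm is bounded, and general semigroup arguments give $O(\log N)$. The gain comes from the product structure, through an anti-concentration argument in which each coordinate runs on its own delayed clock. For monotone functions we obtain a dimension-free inequality, with the sharp constant $1$.

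\section{Introduction}

We regard $\I^N=\{0,1\}^N$ as a group, with standard basis $e_1,\dots,e_N$ and counting measure. The \emph{noise semigroup} is
\[ \n_tf(x):=\sum_{y\in\I^N}\Big(\frac{1-e^{-t}}2\Big)^{|y|}\Big(\frac{1+e^{-t}}2\Big)^{N-|y|}f(x+y),\qquad t\geq0, \]
where $|y|$ is the Hamming weight. This paper concerns the behavior on $L^1$ of
\[ \n_*f:=\sup_{t\geq0}|\n_tf|. \]

The problem arose in the study of the spherical maximal function $f^{**}$, the supremum of the averages of $|f|$ over the Hamming spheres about a point.

\begin{theorem}[\cite{HKS} for $p\geq 2$, \cite{K} for $p>1$]
For $p>1$ we have $\|f^{**}\|_p\leq C_p\|f\|_p$, with $C_p$ independent of $N$.
\end{theorem}

Krause \cite{K} also showed that the weak-type $(1,1)$ norm of $f^{**}$ is at least $c\sqrt N$. He asked whether the smoother operator $\n_*$ satisfies a dimension-free weak-type $(1,1)$ inequality.

Abstract theory cannot decide this. Stein's theorem \cite{S} bounds $\n_*$ on $L^p$ for $p>1$, but Ornstein's example \cite{O} shows that maximal theorems of this kind have no general counterpart at $p=1$. The question also contains its Gaussian analogue. By the central limit theorem, a positive answer would give a dimension-free bound for the Ornstein--Uhlenbeck semigroup, and by \cite[Theorem B]{W} such a bound is equivalent to the conjecture of Stein and Str\"omberg \cite{SS} on Euclidean balls.

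There has been recent progress on the Euclidean side. Spector and Stockdale \cite{SpS} bounded the weak-type norm of the heat maximal function on $\mathbb R^n$ by $O(\log n)$, and Wang, Yu, Zhang, Zhang and Zhao \cite{W} improved this to $O(\log\log n)$. We know of no way to transfer such bounds to the hypercube, where the noise acts by jumps. The counterpart of the first, $O(\log N)$, follows from a short argument which uses no product structure (Lemma \ref{super}). Our main result improves on it exponentially.

\begin{theorem}\label{big}
There is an absolute constant $C$ so that for all $N\geq3$, $f:\I^N\to\mathbb C$ and $\lambda>0$,
\[ \lambda\,|\{\n_*f>\lambda\}|\leq C(\log\log N)^4\,\|f\|_1. \]
\end{theorem}

The proof follows the random walk started from the measure $f$, and records the time at which the density $\n_tf$, read along the walk, first becomes moderate. It has two main steps.

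\begin{enumerate}
\item That time can be predicted well in advance (Lemma \ref{predict}). Hence the mass which arrives in a given time interval is dominated by a solution of the heat equation with a long past.
\item Such solutions cannot repeatedly split in time and re-concentrate in space without overshooting a prescribed range of densities (Proposition \ref{main}). Hence only a few of the $\log N$ time scales are active for a typical particle.
\end{enumerate}

The second step is inspired by work on Talagrand's convolution conjecture. The idea of proving anti-concentration by perturbing a time-reversed heat process is due to Eldan and Lee \cite{EL}, and was refined by Lehec \cite{Le}. Chen \cite{C} brought it to the hypercube by perturbing the jump rates; see also \cite{LGF,Sh}. We use none of their theorems, since we need a version for the maximum of a whole tree of densities. We also use Rota's device \cite{R} of writing a semigroup as the conditional expectation of a martingale.

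Theorem \ref{big} has the following consequence, in the spirit of \cite[\S1.1]{HKS}.

\begin{cor}
Let $f\geq0$ have mean $\epsilon>0$ on $\I^N$. Then at least half of the points $z\in\I^N$ satisfy $\n_tf(z)\leq2C\epsilon(\log\log N)^4$ for all $t\geq0$ simultaneously.
\end{cor}
\begin{proof}
Apply Theorem \ref{big} with $\lambda=2C\epsilon(\log\log N)^4$, noting that $\|f\|_1=\epsilon2^N$.
\end{proof}

For monotone functions the dependence on the dimension can be removed (\S4).

\begin{theorem}\label{mono}
If $f\geq0$ is monotone in each coordinate, then $\lambda\,|\{\n_*f>\lambda\}|\leq\|f\|_1$ for all $\lambda>0$.
\end{theorem}

\begin{remark}
We do not settle Krause's question for general $f$: Theorem \ref{big} leaves open whether the norm is bounded. We do not expect the exponent $4$ to be optimal.
\end{remark}

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $X\leq CY$ with $C$ absolute. We abbreviate $\|f\|:=\|f\|_1$ and $a_+:=\max(a,0)$. A dyadic interval is a set of integers of the form $[l2^q,(l+1)2^q)$ with $q\geq0$.

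\section{Proof of Theorem \ref{big}}
After three preparatory subsections we reduce the theorem to Proposition \ref{main}, which is proved last.

\subsection{Initial Reductions}
Put $P_t:=\n_{2t}$. This is the semigroup of the walk whose coordinates flip independently at rate $1$. Its kernel is $\prod_ip_t(y(i))$, where $p_t(0)=\frac{1+e^{-2t}}2$ and $p_t(1)=\frac{1-e^{-2t}}2$. For $F\geq0$,
\begin{equation}\label{e:basic}
P_{t+h}F\geq e^{-Nh}P_tF,\qquad P_tF(x+e_i)\leq\coth(t)\,P_tF(x).
\end{equation}
Set
\[ U:=P_{1/N},\qquad v_n:=U^nf,\qquad T:=N^2. \]
We may assume that $f>0$, that $\lambda=e$, and that $\|f\|\leq2^N$. Then $P_tf\leq e$ for $t\geq N$. By \eqref{e:basic} it suffices to estimate the size of $\{\max_{n\leq T}v_n>1\}$. This is at most $(T+1)\|f\|$, so we may assume that $N$ is large.

Let $k$ be the power of two in $[\log N,2\log N)$, and put
\[ \ell:=\log k,\qquad L:=2k^{10},\qquad b:=k^{22}. \]
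Call a subset of $\I^N$ \emph{negligible} if it has $O(\ell^4\|f\|)$ points. We must show that $\{\max_{n\leq T}v_n>1\}$ is negligible.

\subsection{Supersolutions and Spectral Preliminaries}
A \emph{supersolution of mass at most $\M$} is a sequence of functions $w_n\geq0$, $n\geq0$, with $w_{n+1}\geq Uw_n$ and $\|w_n\|\leq\M$.

\begin{lemma}\label{super}
Let $w$ be a supersolution of mass at most $\M$, and let $1\leq B\leq A$ be integers. Let $E$ be the set of $x$ for which there is $n\leq A$ with $w_{n'}(x)\geq\lambda$ for all $n\leq n'<n+B$. Then
\[ \lambda|E|\lesssim\log(2A/B)\,\M. \]
\end{lemma}
\begin{proof}
Normalize $\lambda=1$. Then $u_n:=\min(w_n,1)$ is a supersolution. The functions $g_0:=u_0$ and $g_{n+1}:=u_{n+1}-Uu_n$ are non-negative, with $\sum\|g_n\|\leq\M$. Since $u_{n+1}^2-(Uu_n)^2\leq2g_{n+1}$,
\[ \sum_n\langle u_n,(1-U^2)u_n\rangle\leq2\M. \]
Now $(u_n-u_{n+l})_+\leq|u_n-U^lu_n|$. Moreover $\sum_{l\geq1}(1-\xi^l)^2/l^2\lesssim1-\xi^2$ on $[0,1]$, which contains the spectrum of $U$. By Plancherel,
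\[ S(x):=\sum_{n<n'}\frac{(u_n(x)-u_{n'}(x))_+^2}{(n'-n)^2}\qquad\text{satisfies}\qquad\|S\|\lesssim\M. \]

Discard the at most $10\M$ points with $\sum_{n<5A}u_n(x)>A/2$, and let $x\in E$ be a remaining point, with associated time $n$. Put $I_0=[n,n+B)$ and $I_j=[n+2^{j-1}B,n+2^jB)$ for $1\leq j\leq J$, where $J$ is least with $2^{J-1}B\geq A$. Let $a_j$ be the average of $u_\cdot(x)$ over $I_j$. Then $a_0=1$, and $a_J\leq1/2$ because $I_J\subset[0,5A)$. By Jensen's inequality $\sum_j(a_j-a_{j+1})_+^2\leq8S(x)$. Cauchy--Schwarz gives $S(x)\geq1/(32J)$, and the lemma follows.
\end{proof}

Taking $B=1$, we obtain
\begin{equation}\label{e:apriori}
\lambda\,\big|\{\max_{n\leq T+1}w_n\geq\lambda\}\big|\lesssim k\M.
\end{equation}
In particular $\Omega:=\{\sup_nv_n>k\}$ is negligible.

\begin{lemma}\label{smooth}
Let $0\leq F\leq e^L$ and let $\delta\geq1$ be an integer. There is $h\geq0$ with $\|h\|\lesssim L^2\|F\|$ and
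\[ |U^{n+1}F-U^nF|\leq\frac{h+e^{-L}}\delta\qquad\text{for all }n\geq\delta. \]
\end{lemma}
\begin{proof}
Let $p=1+1/L$. By Stein's interpolation theorem, $P_z$ extends to an analytic family of $L^p$ contractions in the sector $|\arg z|<\pi(1-1/p)$ \cite[Chapter III, \S2]{S}. Cauchy's estimates give $\|\partial_t^2P_t\|_{p\to p}\lesssim L^2/t^2$, and so $\|(U-1)^2U^n\|_{p\to p}\lesssim L^2/n^2$. The function
\[ h_0:=\delta\sum_{n\geq\delta}|(U-1)^2U^nF| \]
dominates $\delta|U^{n+1}F-U^nF|$ for $n\geq\delta$, and $\|h_0\|_p^p\lesssim L^{2p}\|F\|_p^p\lesssim L^2\|F\|$. Take $h:=h_0\one_{\{h_0>e^{-L}\}}$, which is at most $e\,h_0^p$.
\end{proof}

\subsection{Stopping Times and Their Prediction}
Let $Q$ be the law of the Markov chain $(X_n)$ with transition operator $U$ and initial measure $f$. Its total mass is $\|f\|$. For an event $E$ and a (possibly random) time $\sigma$, write
\[ \mu(\sigma;E)(x):=Q(\{X_\sigma=x\}\cap E). \]
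Thus $\mu(n;E)\leq v_n$. If $E$ is determined by the path up to time $n$, then $\mu(n+l;E)=U^l\mu(n;E)$.

Put $\Lambda_0:=k^{10}$ and $\Lambda_{m+1}:=\Lambda_m^{1.1}$. Let $m^*\lesssim\ell$ be the first index with $\Lambda_{m^*}\geq N$. For $0\leq m\leq m^*$ define
\[ \tau:=\min\{n:v_n(X_n)\leq k\},\qquad\tau_m:=\min\{n:v_n(X_n)\leq e^{\Lambda_m}\},\qquad d_m:=\tau-\tau_m. \]
Since $v_0\leq2^N$ and $v_T\leq e$, we have $0\leq d_0\leq\dots\leq d_{m^*}=\tau\leq T$.

Say that a path \emph{relapses} at time $n$ if $n\geq\tau$ and $v_n(X_n)>k^{50}$. Under $Q$, the sequence $1/v_n(X_n)$ is a martingale as $n$ decreases from $T$. Starting it at the last relapse and using the maximal inequality, we get
\begin{equation}\label{e:relapse}
Q(\text{the path relapses})\leq k^{-49}\|f\|.
\end{equation}

A \emph{window} is a triple $\omega=(m,s,\Delta)$, where $0\leq m<m^*$, $\Delta\leq T$ is a power of two, and $s\in[0,T]$ is a multiple of $\Delta$. We set
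\[ B_\omega:=\{s-\Delta<\tau_{m+1}\leq s\}. \]
For each $m$, a path lies in $O(k)$ of these events.

\begin{lemma}\label{predict}
For each window $\omega=(m,s,\Delta)$ there are an event $A_\omega\subset B_\omega$ and, on it, a random integer $\hat\tau_\omega\in[s+\Delta,s+10\Delta]$, both determined by the path up to time $s$, with the following properties.
\begin{enumerate}
\item $\sum_\omega Q(A_\omega)\lesssim\ell\|f\|$.
\item Call a path \emph{regular} if, for every $\omega$ such that $B_\omega$ occurs and
\[ s+2\Delta\leq\tau_m\leq\tau\leq s+8\Delta, \]
the event $A_\omega$ occurs and $|\hat\tau_\omega-\tau|\leq d_m$. Then $Q(\text{irregular})\lesssim\ell k^{-2}\|f\|$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. Note that regularity is determined by the path up to time $\tau$.

\subsection{Reduction to an Estimate on Trees}
Let $\mathcal P_1,\dots,\mathcal P_J$ be partitions of a finite set of \emph{labels}, each refining the previous one. A \emph{node} is a pair $(j,I)$ with $I\in\mathcal P_j$. An \emph{antichain} is a set of nodes whose cells $I$ are pairwise disjoint.

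\begin{proposition}\label{main}
Let $\Delta\geq\delta_1\geq\dots\geq\delta_J>0$ and $K\geq\max(J,2)$. For each label $n$ let $F_n\geq0$, and put
\[ F_I:=\sum_{n\in I}F_n,\qquad Z_{j,I}:=P_{\Delta+\delta_j}F_I. \]
Suppose that $0\leq z_{j,I}\leq Z_{j,I}$, and that
\begin{equation}\label{e:superadd}
\sum_{I'\in\mathcal P_{j'},\,I'\subset I}P_{\delta_j-\delta_{j'}}z_{j',I'}\leq z_{j,I}\qquad\text{whenever }j\leq j'.
\end{equation}
Then, with the maximum taken pointwise over all antichains,
\[ \Big\|\max_{\A}\sum_{(j,I)\in\A}\big(P_{\delta_j}z_{j,I}-K^{-1}\big)_+\Big\|\lesssim(\log K)^3\sum_n\|F_n\|+J\sum_{(j,I)}\|z_{j,I}\one_{\{Z_{j,I}>K\}}\|. \]
\end{proposition}

The essential hypothesis is that $Z_{j,I}$ has already been smoothed for the time $\Delta$.

\begin{proof}[Proof of Theorem \ref{big}, Assuming Proposition \ref{main}]
Let $t\leq T$ be an integer and $x\notin\Omega$. We have $v_t(x)=Q(X_t=x)$. Every path with $X_t=x$ has $\tau\leq t$, so its \emph{age} $a:=t-\tau_0$ is at least $d_0$. It therefore belongs to at least one of the following classes:
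\begin{itemize}
\item \emph{irregular} paths;
\item \emph{old} paths: $a>100\tau$;
\item \emph{critical} paths: $a\leq4b$, or $d_m/100\leq a\leq100d_m$ for some $m\leq m^*$;
\item \emph{intermediate} paths: regular ones with $a>4b$ and $100d_m<a<d_{m+1}/100$ for some $m<m^*$.
\end{itemize}
We show that, for $x$ outside a negligible set, each class contributes at most $1/4$ to $v_t(x)$ for every $t\leq T$.

\medskip\noindent\emph{Irregular paths.}
The sequence $\mu(n;\text{irregular},\ \tau\leq n)$ is a supersolution of mass $O(\ell k^{-2}\|f\|)$, so \eqref{e:apriori} applies.

\medskip\noindent\emph{Old paths.}
Let $\delta=\lceil t/2\rceil$. By \eqref{e:basic} the contribution is at most $e\,U^\delta\mu(\delta;\tau\leq\delta)$. Let $w_n:=\mu(n;\text{a relapse occurs by time }n)$, which is a supersolution. Then
\[ U^\delta\mu(\delta;\tau\leq\delta)\leq U^\delta\min(v_\delta,k^{50})+w_{2\delta}. \]
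The second term is handled by \eqref{e:apriori} and \eqref{e:relapse}. For the first, let $(Y_n)$ be the chain started from counting measure, and put $v^*:=\max_{n\leq T}v_n(Y_n)$. Since $v_n(Y_n)$ is a reverse martingale, $\{v^*>\lambda\}$ has measure at most $\|f\|/\lambda$. Hence
\[ U^\delta\min(v_\delta,k^{50})(x)\leq\tfrac1{100}+\E\big[(\min(v^*,k^{50})-\tfrac1{100})_+\,\big|\,Y_0=x\big], \]
and the last term has $L^1$ norm $O(\ell\|f\|)$.

\medskip\noindent\emph{Critical paths.}
Those with $a<4$ contribute at most $\sum_t\mu(t;0\leq t-\tau_0<4)$, which has norm at most $4\|f\|$.

Call a power of two $\delta$ \emph{marked} for a path if $\delta\leq b$, or $d_m/800\leq\delta\leq25d_m$ for some $m$. Each path has $O(\ell)$ marked values. For a power of two $\delta\leq T$ and a positive multiple $s$ of $\delta$, let
\[ E_{s,\delta}:=\{s-2\delta<\tau_0\leq s-\delta\}\cap\{\tau>s\text{ or }\delta\text{ is marked}\}. \]
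This event is determined by the path up to time $s$. A critical path with $4\delta\leq a<8\delta$ lies in some $E_{s,\delta}$ with $2\delta<t-s<7\delta$. Put
\[ u_n:=\mu(s+n;E_{s,\delta})=U^nu_0,\qquad M_{s,\delta}:=\max_{2\delta<n<7\delta}u_n, \]
\[ w_n:=\mu\big(s+n;\,E_{s,\delta}\cap\{\tau\leq s+\min(n,8\delta)\}\big). \]
Then $w$ is a supersolution, and $w_n=u_n$ off $\Omega$ for $n\leq8\delta$. If a path in $E_{s,\delta}$ has $s<\tau\leq s+8\delta$, then $\delta<d_0<10\delta$, so $\delta$ is marked. The masses $\M_{s,\delta}$ of these supersolutions therefore sum to $O(\ell\|f\|)$.

Splitting according to the value of $\tau_0$ shows that $u_0\leq\delta e^{\Lambda_0}\leq e^L$. Let $h_{s,\delta}$ be given by Lemma \ref{smooth} for $u_0$ and $\delta$. Then $\sum\|h_{s,\delta}\|\lesssim kL^2\|f\|$, so
\[ \Omega':=\Omega\cup\Big\{\sum h_{s,\delta}>kL^2\Big\} \]
is negligible. Off $\Omega'$ we have $|u_{n+1}-u_n|\leq2kL^2/\delta$ for $n\geq\delta$.

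Consequently, if $x\notin\Omega'$ and $M_{s,\delta}(x)>\lambda\geq k^{-2}$, then $w_n(x)\geq\lambda/2$ for $\lceil\delta/(4k^3L^2)\rceil$ consecutive values of $n\leq8\delta$. Lemma \ref{super} gives
\[ \lambda\,|\{M_{s,\delta}>\lambda\}\setminus\Omega'|\lesssim\ell\,\M_{s,\delta}. \]
Since $M_{s,\delta}\leq k$ off $\Omega$, we may integrate over $k^{-2}\leq\lambda\leq k$ to obtain
\[ \Big\|\one_{\I^N\setminus\Omega'}\sum_{s,\delta}(M_{s,\delta}-k^{-2})_+\Big\|\lesssim\ell^3\|f\|. \]
Only $O(k)$ pairs $(s,\delta)$ are relevant to a given $t$, so this disposes of the critical paths.

\medskip\noindent\emph{Intermediate paths.}
Given such a path, choose the power of two $\Delta\in(d_{m+1}/8,d_{m+1}/4]$, and then the window $\omega=(m,s,\Delta)$ for which $B_\omega$ occurs. We have $3\Delta<\tau-s<8\Delta$ and $d_m<\Delta$. By regularity $A_\omega$ occurs, and $\hat\tau:=\hat\tau_\omega$ satisfies $|\hat\tau-\tau|\leq d_m$. Hence $|\hat\tau-\tau_0|\leq2d_m<a/50$, and so
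\begin{equation}\label{e:range}
2b<t-\hat\tau\leq\Delta,\qquad|\hat\tau-\tau|\leq(t-\hat\tau)/50.
\end{equation}
In particular $s\leq t\leq s+11\Delta$, so only $O(\ell k)$ windows are relevant to a given $t$.

Fix a window $\omega$ with $\Delta>2b$. We build a tree whose labels are the possible values of $\hat\tau$. List in decreasing order, as $\delta_1,\dots,\delta_J$, the integers $l2^q\leq\Delta$ with $b\leq l<2b$ and $q\geq0$. Thus $J\lesssim k^{23}$. If $\delta_j=l2^q$, let $\mathcal P_j$ be the partition into dyadic intervals of length $2^q$. Define
\[ A_I:=A_\omega\cap\{\hat\tau\in I\},\qquad E_{j,I}:=A_I\cap\{|\hat\tau-\tau|\leq\delta_j/2\}, \]
\[ F_n:=\mu(n-\Delta;A_{\{n\}}),\qquad z_{j,I}:=\mu(\hat\tau+\delta_j;E_{j,I}). \]
Since $n-\Delta\geq s$, we have $Z_{j,I}:=U^{\Delta+\delta_j}F_I=\mu(\hat\tau+\delta_j;A_I)\geq z_{j,I}$. The event $E_{j,I}\cap\{\hat\tau=n\}$ is determined by time $n+\delta_j$, and these events shrink as $j$ increases. This gives \eqref{e:superadd}. So Proposition \ref{main} applies, with all times divided by $N$. We take $K:=k^{152}$.

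We first show that small changes of time are harmless. Let $I$ be a dyadic interval of length $2^q$. For $n\in I$ and $s\leq n'\leq T$, apply Lemma \ref{smooth} with $\delta=b2^q/2$ to the function $\mu(n';A_{\{n\}}\cap\{\tau=n'\})$, which is at most $k$. Let $h_I$ be the sum of the $O(T^2)$ resulting functions, so that $\|h_I\|\lesssim L^2Q(A_I)$. Suppose that $(j,I)$ is a node, and that $\sigma,\sigma'\geq\hat\tau+\delta_j$ are functions of $\hat\tau$ with $|\sigma-\sigma'|\leq\eta2^q$, where $\eta\leq4$. On $E_{j,I}$ both times are at least $\tau+b2^q/2$, and $\tau\geq s$. Therefore
\begin{equation}\label{e:align}
|\mu(\sigma;E_{j,I})-\mu(\sigma';E_{j,I})|\leq\frac{2\eta}b\,h_I+\frac1N.
\end{equation}

Next we attach an antichain to each $t$. Put $n_q:=2^q\lfloor t/2^q\rfloor-2b\,2^q$. The intervals $[n_{q+1},n_q)$, $q\geq0$, partition $\{n:t-n>2b\}$, and on the $q$th one
\[ 2b\,2^q<t-n<(4b+2)2^q. \]
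Divide it into $O(b)$ dyadic intervals $I$ of length $2^q$, and keep those which contain a label $n\geq t-\Delta$. For such $I$, let $\delta_j=l2^q$, where $l\in[b,2b)$ is largest with $2\delta_j\leq t-\max I$. Then
\[ 0\leq t-n-2\delta_j\leq4\cdot2^q\qquad(n\in I). \]
These nodes form an antichain $\A_t$ of size $O(bk)$. By \eqref{e:range}, every intermediate path with window $\omega$ lies in $E_{j,I}$ for some $(j,I)\in\A_t$. Use \eqref{e:align} with $\sigma=t$ and $\sigma'=\hat\tau+2\delta_j$. The contribution of these paths is then at most $H_\omega+O(bk)(K^{-1}+N^{-1})$, where
\[ H_\omega:=\max_\A\sum_{(j,I)\in\A}(U^{\delta_j}z_{j,I}-K^{-1})_+\;+\;\frac8b\sum_Ih_I. \]
The constant terms sum to $o(1)$ over the relevant windows. So it remains to prove that $\sum_\omega\|H_\omega\|\lesssim\ell^4\|f\|$.

The intervals $I$ have $O(k)$ possible lengths, so the second term of $H_\omega$ has norm $O(kL^2b^{-1}Q(A_\omega))=O(Q(A_\omega))$.

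To estimate the error term in Proposition \ref{main}, round $\hat\tau$ up to a multiple $\tilde\tau$ of $\max(1,2^qk^{-50})$. On $A_I$ this takes at most $k^{50}+1$ values. The paths which never relapse therefore contribute at most $(k^{50}+1)k^{50}$ to $\mu(\tilde\tau+\delta_j;E_{j,I})$. By \eqref{e:align} with $\eta=k^{-50}$,
\[ \|(z_{j,I}-2k^{100})_+\|\lesssim Q(A_I,\text{ relapse})+k^{-52}Q(A_I). \]
As $|\{Z_{j,I}>K\}|\leq Q(A_I)/K$, the same bound holds for $\|z_{j,I}\one_{\{Z_{j,I}>K\}}\|$. Proposition \ref{main} now yields
\[ \|H_\omega\|\lesssim\ell^3Q(A_\omega)+k^{46}Q(A_\omega,\text{ relapse}). \]
Each path lies in $O(\ell k)$ of the events $A_\omega$. Summing over $\omega$ with Lemma \ref{predict}(1) and \eqref{e:relapse} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Both sides are additive over the cells of $\mathcal P_1$, so we assume that $\mathcal P_1$ has one cell. We discard labels with $F_n=0$, and write $\M:=\sum\|F_n\|$ and $t_j:=\Delta+\delta_j\in[\Delta,2\Delta]$.

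Let $\PP$ be the law of the continuous-time walk $(Y_t)_{0\leq t\leq t_1}$ started from counting measure. It is invariant under time reversal. Let $\QQ$ be the probability measure on pairs (label, path) given by
\[ \QQ(n,dY):=\M^{-1}F_n(Y_0)\,\PP(dY). \]
Let $I_j\in\mathcal P_j$ be the cell containing the label, and put $Z_j:=Z_{j,I_j}(Y_{t_j})$. If $\Psi$ depends only on the path over $[t,t_1]$, then
\begin{equation}\label{e:density}
\E_\QQ[\one_{\{I_j=I\}}\Psi]=\M^{-1}\int P_tF_I(Y_t)\,\Psi\,d\PP.
\end{equation}

We observe the path \emph{backwards} from time $t_1$, and learn $I_j$ at time $t_j$. Let $\G_j$ be the information available at that point, and $\G_{J+1}:=\G_J$. By \eqref{e:density}, during $(t_{j+1},t_j]$ the observed path flips its $i$th coordinate at rate
\[ r_i(t):=\frac{P_tF_{I_j}(Y_t+e_i)}{P_tF_{I_j}(Y_t)}. \]
For $j\leq j'$ define
\[ H^+(j,j'):=\int_{t_{j'}}^{t_j}\sum_i\frac{(r_i-1)_+^2}{r_i}\,dt,\qquad H^-(j,j'):=\int_{t_{j'}}^{t_j}\sum_i(1-r_i)_+^2\,dt. \]

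Let $R:=C(\log K)^2$, with $C$ a large absolute constant. We use the following stopping indices, each equal to $J+1$ if its condition is never met:
\begin{itemize}
\item $\kappa_0$ is the first $j$ with $Z_j>K$;
\item $\sigma_0$ is the first $j$ with $Z_j\geq1/K$;
\item $\sigma_{\nu+1}$ is the first $j>\sigma_\nu$ with $Z_j\geq1/K$ and $H^+(\sigma_\nu,j)\geq R$.
\end{itemize}
Finally, let $\Theta$ be an independent threshold with $\log(\Theta/K)$ uniform on $[0,C_0]$, where $C_0$ is a large absolute constant. Let $\kappa\geq\kappa_0$ be the first $j$ with $Z_j>\Theta$, or $J+1$ if there is none.

The following anti-concentration estimate is the main step.

\begin{lemma}\label{delay}
On the event $\{\sigma_\nu<\kappa_0\}$, for every $j\leq J$,
\[ \QQ(\sigma_{\nu+1}\leq j<\kappa\mid\G_{\sigma_\nu})\leq1/100. \]
\end{lemma}
\begin{proof}
Condition on $\G_{\sigma_\nu}$, say with $\sigma_\nu=j_0$ and $Y_{t_{j_0}}=y$, and write $\QQ'$ for the conditional law. Let $c<1/2$ be a small constant and $\alpha:=c/\sqrt R$.

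Going backwards from $t_{j_0}$, put $\beta_i:=(1-1/r_i)_+$ until the integral defining $H^+$ reaches $R$, and $\beta_i:=0$ afterwards. Thus $\int\sum_ir_i\beta_i^2\leq R$. Let
\[ D_t:=\exp\Big(\alpha\int_t^{t_{j_0}}\sum_i\beta_i\Big)\prod(1-\alpha\beta_i), \]
where the product is over the flips in $[t,t_{j_0}]$, with $\beta_i$ taken for the flipped coordinate just before the flip is observed. Let $\rho$ be the first index $j'>j_0$ with $Z_{j'}/D_{t_{j'}}>\Theta/c$. We regard $\beta$, $D$ and $\rho$ as functionals of the path, which also depend on the label and on $\Theta$.

\medskip\noindent\emph{Step 1: $\rho$ occurs early.}
The compensated sum $M_t:=\sum_{\text{flips}}\beta_i-\int\sum_ir_i\beta_i$ is a $\QQ'$-martingale with $\E M_t^2\leq R$, and
\[ \log D_{t_{j'}}\leq-\alpha M_{t_{j'}}-\alpha\min(H^+(j_0,j'),R). \]
With probability at least $1-c^2$ we have $\alpha\sup|M_t|\leq1$. In that case $\rho\leq j$ if $\max_{j_0<j'\leq j}Z_{j'}>e\Theta/c$. Also $\rho\leq j$ if $\sigma_{\nu+1}\leq j$, provided that
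\begin{equation}\label{e:R}
e^{c\sqrt R-1}/K>Ke^{C_0}/c.
\end{equation}
The maximum lies in $(\Theta,e\Theta/c]$ with probability at most $\log(e/c)/C_0$. Hence
\begin{equation}\label{e:step1}
\QQ'(\rho\leq j)\geq\QQ'(\kappa\leq j\text{ or }\sigma_{\nu+1}\leq j)-c^2-\log(e/c)/C_0.
\end{equation}

\medskip\noindent\emph{Step 2: a delayed path with nearly the same law.}
Define $W$ on $[t_J,t_{j_0}]$ by
\[ W_t(i):=Y_{t+\eta_i(t)}(i),\qquad\eta_i(t):=\alpha\int_t^{t_{j_0}}\beta_i(t';W)\,dt'. \]
These equations determine $W$ one flip at a time. Each coordinate of $W$ retraces that of $Y$ at speed $1-\alpha\beta_i$. In particular, the restriction of $W$ to $[t_{j'},t_{j_0}]$ depends only on $I_{j'}$ and on the restriction of $Y$ to the same interval.

Condition further on the label and on $Y_0$. The coordinates of $Y$ become independent bridges. In the state $w\in\{0,1\}$, the $i$th one flips at the backward rate
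\[ b_i(t,w):=\frac{p_t(w+1+Y_0(i))}{p_t(w+Y_0(i))}\in\{\tanh t,\coth t\}, \]
and $|\partial_t\log b_i|\leq1/t\leq1/\Delta$. The time-changed path $W$ has rates $(1-\alpha\beta_i)\,b_i(t+\eta_i,W_t(i))$. The ratio $\gamma_i$ of these to the original rates satisfies
\[ |\log\gamma_i|\leq2\alpha\beta_i+\eta_i/\Delta\leq3\alpha. \]
Write $b_i(t):=b_i(t,Y_t(i))$. The relative entropy of the law of $Y$ with respect to that of $W$, averaged over the label and $Y_0$, is
\[ \E_{\QQ'}\int\sum_ib_i(\gamma_i-1-\log\gamma_i)\,dt\lesssim\E_{\QQ'}\int\sum_ib_i\Big(\alpha^2\beta_i^2+\frac{\eta_i^2}{\Delta^2}\Big)dt, \]
where now all functionals are evaluated along $Y$.

By Chapman--Kolmogorov, $b_i(t)$ is a backward martingale for the bridge. By Bayes' rule, its conditional expectation given what has been observed by time $t$ is $r_i(t)$. Therefore
\[ \E_{\QQ'}[b_i(t)\beta_i(t')^2]=\E_{\QQ'}[r_i(t')\beta_i(t')^2]\qquad\text{for }t\leq t'. \]
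Since $\eta_i(t)^2\leq\alpha^2\Delta\int_t^{t_{j_0}}\beta_i^2$, the relative entropy is $O(\alpha^2R)=O(c^2)$. Pinsker's inequality gives
\begin{equation}\label{e:step2}
\QQ'(\rho(W)\leq j)\geq\QQ'(\rho(Y)\leq j)-O(c).
\end{equation}

\medskip\noindent\emph{Step 3: when $W$ stops, $Y$ has high density.}
Fix $\Theta$. Let $\E_y$ refer to the backward walk from $y$ with unit rates, and write $\rho^I$ for $\rho$ computed with a label in $I$. Under $\E_y$ the path $W$ has rates $1-\alpha\beta_i$, so its law on $[t,t_{j_0}]$ has density $D_t$ with respect to that of $Y$. Summing over the nodes $(j',I)$ with $j_0<j'\leq j$ and $I\subset I_{j_0}$, and using \eqref{e:density} twice,
\[ \aligned
\QQ'(\rho(W)\leq j<\kappa)&\leq Z_{j_0}^{-1}\sum\E_y\big[\Theta\,\one_{\{\rho^I(W)=j'\}}\big]\\
&=Z_{j_0}^{-1}\sum\E_y\big[\Theta D_{t_{j'}}\one_{\{\rho^I(Y)=j'\}}\big]\\
&\leq c\,Z_{j_0}^{-1}\sum\E_y\big[Z_{j',I}(Y_{t_{j'}})\one_{\{\rho^I(Y)=j'\}}\big]=c\,\QQ'(\rho\leq j)\leq c.
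\endaligned \]
Together with \eqref{e:step1} and \eqref{e:step2}, this shows that
\[ \QQ'(\sigma_{\nu+1}\leq j<\kappa)\leq O(c)+\log(e/c)/C_0. \]
We choose $c$ small, then $C_0$ large, and then $C$ so large that \eqref{e:R} holds.
\end{proof}

It follows that each stage reveals a definite amount of information about $\kappa$, and so there cannot be many stages.

\begin{lemma}\label{stages}
$\sum_{\nu\geq0}\QQ(\sigma_\nu<\kappa_0)\lesssim\log K$.
\end{lemma}
\begin{proof}
Let $\mathcal H_\nu$ be the conditional Shannon entropy of $\kappa$ given $\G_{\sigma_\nu}$. This sequence is non-increasing, with values in $[0,\log(J+1)]$.

On $\{\sigma_\nu<\kappa_0\}$ let $\QQ'$ be the conditional law as before, and suppose that $\QQ'(\sigma_{\nu+1}<\kappa_0)\geq0.99$. By Lemma \ref{delay}, for each $j\leq J$ the events $\{\kappa\leq j\}$ and $\{\sigma_{\nu+1}\leq j\}$ differ by a set of probability at most $0.02$. Moreover, for each $j\leq J+1$,
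\[ \QQ'(\kappa=j)\leq\QQ'(\kappa\leq\sigma_{\nu+1})+\QQ'(\sigma_{\nu+1}\leq j-1<\kappa)\leq0.02. \]
So $\QQ'(\kappa\leq j)\in[0.48,0.52]$ for some $j\leq J$. The mutual information of $\kappa$ and $\sigma_{\nu+1}$ under $\QQ'$ is therefore bounded below by a positive absolute constant. Allowing for the case in which our supposition fails, we conclude that
\[ \QQ(\sigma_\nu<\kappa_0)\lesssim\mathcal H_\nu-\mathcal H_{\nu+1}+\QQ(\sigma_\nu<\kappa_0\leq\sigma_{\nu+1}). \]
Now sum over $\nu$.
\end{proof}

The stages control only $H^+$. The symmetry of the walk lets us control $H^-$ as well.

\begin{lemma}\label{sym}
For $j<j'$, we have $\QQ\big(H^+(j,j')\leq R,\ H^-(j,j')\geq10R\big)\leq2e^{-2R}$.
\end{lemma}
\begin{proof}
Let $V$ be the sum of $(1-1/r_i)_+^2$ over the backward flips in $[t_{j'},t_j]$. Its backward compensator is $H^+$. Given the label, the forward path flips at unit rates, and reversing a flip inverts the ratio $r_i$. So $V$ is also the sum of $(1-r_i)_+^2$ over the forward flips, and its forward compensator is $H^-$. The summands lie in $[0,1]$, and hence
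\[ \E_\QQ\,e^{V-(e-1)H^+}\leq1,\qquad\E_\QQ\,e^{-V+(1-1/e)H^-}\leq1. \]
Use the first inequality when $V\geq4R$ and the second when $V<4R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $C_{j,I}$ be the set of paths with $Z_{j',I'}(Y_{t_{j'}})\leq K$ for all nodes $(j',I')$ with $j'\leq j$ and $I'\supset I$. We have
\[ P_{\delta_j}z_{j,I}(x)=\E_\PP[z_{j,I}(Y_{t_j})\mid Y_\Delta=x]. \]
By a union bound and \eqref{e:superadd},
\[ \sum_{(j,I)}\int_{C_{j,I}^c}z_{j,I}(Y_{t_j})\,d\PP\leq J\sum_{(j,I)}\|z_{j,I}\one_{\{Z_{j,I}>K\}}\|. \]
By Jensen's inequality it is thus enough to prove that
\[ \mathcal S:=\int\max_\A\sum_{(j,I)\in\A}\big(Z_{j,I}\one_{\{Z_{j,I}\geq1/K\}}\big)(Y_{t_j})\,\one_{C_{j,I}}\,d\PP\lesssim(\log K)^3\M. \]

Extend $\PP$ to a measure $\PP'$ by choosing a random branch $I_1\supset I_2\supset\cdots$ of the tree. Given the path and $I_{j-1}$, we choose $I_j=I$ with probability $P_{t_j}F_I(Y_{t_j})/P_{t_j}F_{I_{j-1}}(Y_{t_j})$. Let $\pi_j$ be the product of the probabilities used up to generation $j$, and put
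\[ \zeta_t:=P_tF_{I_j}(Y_t)/\pi_j,\qquad t\in[t_{j+1},t_j], \]
where $t_{J+1}:=t_J$. These definitions agree at the endpoints. By \eqref{e:density}, $\zeta$ is the density process of $\M\QQ$ with respect to $\PP'$. It is a backward $\PP'$-martingale, and is multiplied by $r_i$ when the $i$th coordinate flips. A branch meets an antichain at most once, so
\begin{equation}\label{e:branch}
\mathcal S\leq\int\max\{\zeta_{t_j}:j<\kappa_0,\ Z_j\geq1/K\}\,d\PP'.
\end{equation}

Each $j$ in this maximum satisfies $\sigma_\nu\leq j<\sigma_{\nu+1}$ for some $\nu$, and then $\sigma_\nu<\kappa_0$ and $H^+(\sigma_\nu,j)<R$. By Lemma \ref{sym}, those $j$ with $H^-(\sigma_\nu,j)\geq10R$ contribute at most $2J^2e^{-2R}\M\lesssim\M$ to \eqref{e:branch}. For the others, $t_j$ lies in the $\nu$th \emph{phase}. By this we mean the period which starts at $t_{\sigma_\nu}$, and runs until the integral defining $H^++H^-$ has grown by $11R$, or until $t_J$.

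Let $\zeta^*$ be the running maximum of $\zeta$ during this phase, and consider $\Phi:=(\zeta^*-\zeta)^2/\zeta^*$. Between flips $\zeta^*$ moves only when $\zeta=\zeta^*$, and there $\partial\Phi/\partial\zeta^*=0$. At a flip, $\Phi$ becomes $\phi(r_i\zeta)$, where $\phi(z):=(\zeta^*-z)_+^2/\zeta^*$. Since $-2\leq\phi'\leq0$ and $\phi''\leq2/\zeta^*$, the $\PP'$-drift of $\Phi$ is
\[ \aligned
\sum_i\big[\phi(r_i\zeta)-\phi(\zeta)-\phi'(\zeta)(r_i-1)\zeta\big]&\leq\zeta\sum_i\min\big((r_i-1)^2,2|r_i-1|\big)\\
&\leq3\zeta\sum_i\frac{(r_i-1)^2}{\max(r_i,1)}.
\endaligned \]
The last sum is the integrand of $H^++H^-$, and $\zeta$ is a martingale. So, given $\G_{\sigma_\nu}$, the expected final value of $\Phi$ is at most $33R\,\zeta_{t_{\sigma_\nu}}$. As $\zeta^*\leq\Phi+2\zeta$, the $\nu$th phase contributes at most $(33R+2)\M\,\QQ(\sigma_\nu<\kappa_0)$ to \eqref{e:branch}. Lemma \ref{stages} now gives $\mathcal S\lesssim R\log K\cdot\M$, as required.
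\end{proof}

\section{A Uniform Weak-Type Estimate for Monotone Functions}
The argument is a two-point case of Lorentz's rearrangement inequality \cite{Lo}.

\begin{proof}[Proof of Theorem \ref{mono}]
After a translation $f$ is increasing in each coordinate, and then so is every $P_tf$. Fix times $t_1,\dots,t_J$, and let $(Y_t)$ be the walk started from the uniform probability measure. Since $P_tf(Y_t)$ is a reverse martingale, the event
\[ E:=\{P_{t_j}f(Y_{t_j})\leq\lambda\text{ for all }j\} \]
has probability at least $1-2^{-N}\|f\|/\lambda$.

Replace the path of one coordinate by a constant, uniformly random bit. Given the other coordinates, $E$ is impossible, or certain, or requires this coordinate to vanish at a fixed non-empty set of times. In the last case its probability is at most $1/2$ before the replacement and exactly $1/2$ after it. So the probability of $E$ does not decrease.

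After $N$ replacements $Y$ is a constant uniform point. Hence $|\{\max_jP_{t_j}f>\lambda\}|\leq\|f\|/\lambda$, and it remains to exhaust a dense set of times. Constant functions show that the inequality is sharp.
\end{proof}

\section{Appendix}
We prove Lemma \ref{predict}. It suffices to treat the windows with a fixed $m$, and to obtain both bounds without the factor $\ell$. Write
\[ \Lambda:=\Lambda_m\geq k^{10},\qquad\varphi_n:=\log(1+v_n(X_n)). \]
All times below are at most $11T$.

\begin{proof}[Preliminary Estimates]
For $n\leq n'$, $A\geq1$ and any event $E$,
\[ Q\big(v_{n'}(X_{n'})>A\,v_n(X_n)\big)\leq\frac{\|f\|}A,\qquad Q\big(E,\ v_n(X_n)>A\,\mu(n;E)(X_n)\big)\leq\frac{\|f\|}A. \]
The first bound holds because $(X_n,X_{n'})$ has law $v_n(x)U^{n'-n}(x,y)$, and the second because $X_n$ has law $\mu(n;E)$ on $E$. We use them $N^{O(1)}$ times, with $A=e^{\Lambda/20}$. After discarding paths of total measure at most $\|f\|/N$, we therefore have
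\begin{equation}\label{e:decr}
\varphi_{n'}\leq\varphi_n+\Lambda/20\qquad(n\leq n'),
\end{equation}
and, on each of the events $E=B_\omega$ and $E=A_\omega\cap\{\hat\tau_\omega=n'\}$ used below,
\begin{equation}\label{e:own}
\varphi_n-\Lambda/20\leq\log\big(1+\mu(n;E)(X_n)\big)\leq\varphi_n.
\end{equation}

Next let $E\subset B_\omega$ be determined by time $s$, and put $F:=\mu(s;E)$. Splitting according to $\tau_{m+1}$ gives $F\leq\Delta\exp(\Lambda^{1.1})$. So the non-negative entropy
\[ \mathcal E(t):=\sum_x(1+P_tF)\log(1+P_tF) \]
satisfies $\mathcal E(0)\leq3\Lambda^{1.1}Q(E)$. We have $-\mathcal E'(t)=\mathcal I(1+P_tF)$, where
\[ \mathcal I(g):=\frac12\sum_{x,i}\nabla_ig(x)\,\nabla_i\log g(x),\qquad\nabla_ig(x):=g(x+e_i)-g(x). \]
The functional $\mathcal I$ is convex and translation invariant, so it decreases along the semigroup. Hence
\begin{equation}\label{e:fisher}
\mathcal I(1+P_tF)\leq3\Lambda^{1.1}Q(E)/t.
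\end{equation}

For $n\geq s+\Delta$ put $\psi_n:=\log(1+\mu(n;B_\omega))$ and $\bar\psi_n:=U^{n-s}\psi_n$. Let $t=(n-s)/N$ and $g=e^{\psi_n}$. By \eqref{e:basic}, $|\nabla_i\psi_n|\leq\log\coth(1/N)\lesssim k$. Also
\[ g\,(\nabla_i\psi_n)^2\leq(1+|\nabla_i\psi_n|)\,\nabla_ig\,\nabla_i\psi_n. \]
Given $X_s$, the coordinates of $X_n$ are independent bits of variance at most $t$. The Efron--Stein inequality \cite{ES} bounds a variance by the sum of the expected one-coordinate variances. With \eqref{e:fisher} it gives
\begin{equation}\label{e:var}
\int_{B_\omega}\big(\psi_n(X_n)-\bar\psi_n(X_s)\big)^2dQ\leq t\sum_{x,i}g\,(\nabla_i\psi_n)^2\lesssim k\Lambda^{1.1}Q(B_\omega).
\end{equation}

Let $M$ be a power of two in $[\Lambda^{1/2},2\Lambda^{1/2}]$, and put $\varrho:=\max(1,\Delta/M)$. The \emph{grid} of $\omega$ consists of the $O(M)$ multiples of $\varrho$ in $[s+\Delta,s+10\Delta]$. For every $\omega$, discard the paths in $B_\omega$ with $|\psi_n(X_n)-\bar\psi_n(X_s)|>\Lambda/20$ at some grid point. By \eqref{e:var} and Chebyshev's inequality, their total measure is
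\[ \lesssim k\Lambda^{-0.4}\sum_\omega Q(B_\omega)\lesssim k^{-2}\|f\|. \]
By \eqref{e:own}, the remaining paths in $B_\omega$ satisfy
\begin{equation}\label{e:conc}
|\bar\psi_n(X_s)-\varphi_n|\leq\Lambda/10
\end{equation}
at all grid points.
\end{proof}

We now define
\[ A_\omega:=B_\omega\cap\{\bar\psi_{s+\Delta}(X_s)\geq0.8\Lambda,\ \bar\psi_{s+10\Delta}(X_s)\leq0.2\Lambda\}, \]
and let $\hat\tau=\hat\tau_\omega$ be the first grid point $n$ with $\bar\psi_n(X_s)\leq\Lambda/2$.

\begin{proof}[Proof of (1)]
The discarded paths contribute $O(\|f\|/k)$ to $\sum Q(A_\omega)$. For a remaining path in $A_\omega$, \eqref{e:conc} gives $\varphi_{s+\Delta}\geq0.7\Lambda$ and $\varphi_{s+10\Delta}\leq0.3\Lambda$. By \eqref{e:decr}, the first $n$ with $\varphi_n\leq\Lambda/2$ lies in $(s+\Delta,s+10\Delta]$. Hence $\Delta<n-\tau_{m+1}<11\Delta$. This leaves at most four values of $\Delta$, each of which determines $s$.
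\end{proof}

\begin{proof}[Proof of (2)]
Consider a remaining path in $B_\omega$ with $s+2\Delta\leq\tau_m\leq\tau\leq s+8\Delta$. We have $\varphi_n>\Lambda$ for $n<\tau_m$. By \eqref{e:decr}, $\varphi_n\leq\Lambda/10$ for $n\geq\tau$. So \eqref{e:conc} shows that $A_\omega$ occurs, and that
\[ \tau_m\leq\hat\tau<\tau+\varrho. \]
Suppose that $|\hat\tau-\tau|>d_m$. Then $d_m<\hat\tau-\tau<\varrho$. This forces $\varrho=\Delta/M$ and
\[ s+\Delta\leq\hat\tau-2\varrho<\tau_m\leq\tau<\hat\tau. \]
We show that so fast a descent is rare.

For a grid point $n\geq s+2\Delta$, let
\[ E_n:=A_\omega\cap\{\hat\tau=n\},\qquad g:=1+\mu(n-2\varrho;E_n),\qquad g':=U^{2\varrho}g. \]
By \eqref{e:own}, the offending paths in $E_n$ satisfy
\[ \log g(X_{n-2\varrho})-\log g'(X_n)\geq0.85\Lambda. \]
On the other hand, \eqref{e:fisher} bounds the entropy lost between these two times:
\[ \sum_{x,y}U^{2\varrho}(x,y)\Big[g(x)\log\frac{g(x)}{g'(y)}-g(x)+g'(y)\Big]=\sum g\log g-\sum g'\log g'\leq\frac{6\Lambda^{1.1}}MQ(E_n). \]
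Every bracket is non-negative. For the offending pairs $(x,y)$ it is at least $\Lambda g(x)/2$. Since $(X_{n-2\varrho},X_n)$ has law $(g(x)-1)U^{2\varrho}(x,y)$ on $E_n$, the offending paths in $E_n$ have measure $O(\Lambda^{-0.4}Q(E_n))$. Summing over $n$ and $\omega$ gives $O(k^{-3}\|f\|)$, and adding the discarded paths proves (2).
\end{proof}

\end{document}
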